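\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\UG}{\textup{\textsc{Undirected Geography}}}
\newcommand{\GG}{\textup{\textsc{Generalized Geography}}}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\DeclareMathOperator{\nimber}{nimber}
\DeclareMathOperator{\mex}{mex}

\title{When Both Sides Concede: A Short Proof of the\\
Grundy-Value Dichotomy for \textsc{Undirected Geography}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burke, Ferland, and Teng proved that Grundy values in \UG\ can be found in
polynomial time on graphs of maximum degree three, and are \PSPACE-hard to
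find on planar bipartite graphs of maximum degree four. We give a simpler
proof of this dichotomy, including the hardness of telling $*$ from $*2$.

Both halves come from one classical fact: forbidding all winning moves lowers
every positive Grundy value by one. At degree three, the remaining game is a
single forced line after the first move. At degree four, it can simulate
directed \textsc{Geography}. Our reduction subdivides each arc twice, attaches
a leaf to each vertex, and adds one edge per arc. Its analysis uses only wins
and losses.
\end{abstract}

\section{Introduction}

We can learn a good deal about a contest by watching two players who both
decline to win it. In an impartial game, let each player be required to hand
the opponent a winning position, and let the first who cannot do so lose. The
result of this second contest tells us whether a winning position of the
original game has Grundy value exactly one. In this paper, we use this
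observation to shorten the proof of a theorem that separates the complexity of
winning a game from the complexity of finding its value.

\subsection{Geography With and Without Directions}

In \GG, two players take turns moving a token along an arc of a directed graph
to an unvisited vertex. The starting vertex counts as visited, and a player
with no move loses. Following Schaefer \cite{Schaefer}, Lichtenstein and Sipser
\cite{LS} showed that finding the winner is \PSPACE-complete, even for planar
bipartite digraphs of maximum degree three. \UG\ is the same game on an
undirected graph. Fraenkel, Scheinerman, and Ullman \cite{FSU} solved it in
polynomial time using matchings.

To play a game as part of a sum, one needs its \emph{Grundy value}
\cite{Sprague,Grundy}, which carries more information than its winner. In 2021,
Burke, Ferland, and Teng \cite{BFT} determined the cost of that information.

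\begin{theorem}[Dichotomy \cite{BFT}]\label{thm:main}
Computing Grundy values in \UG\ takes polynomial time on graphs of maximum
degree three. It is \PSPACE-hard on planar bipartite graphs of maximum degree
four, even if the value is promised to be $*$ or $*2$.
\end{theorem}

Their hardness proof, the simplest earlier one that we know, attaches a leaf to
each vertex of a Lichtenstein--Sipser digraph and replaces each arc by an
eight-vertex gadget built around a four-cycle. One lemma calculates Grundy
values backward through the gadget. A second calculates them forward, in two
cases. An induction then assembles the gadgets, and a further gadget at the
start confines the answer to $*$ or $*2$.

Simulating arcs by undirected gadgets is a well-established method. It was used
for the edge version of the game in \cite{FSU}, for mis\`ere play by Renault
and Schmidt \cite{RS}, who also attach a leaf to each original vertex, and for
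games with vertex heights in \cite{FG,TY}.

\subsection{Our Contributions}

We reprove Theorem~\ref{thm:main} in full. The proof cites only the
Lichtenstein--Sipser theorem and the existence of a polynomial-time matching
algorithm, both of which the original proof also uses.

\vspace{0.1in}
\noindent\textbf{Wins and Losses in Place of Nimber Calculations}:
We pass to the \emph{concession game}, in which winning moves are forbidden.
The vertices of our graph come in pairs, and one lemma identifies its entire
concession game: it is \textsc{Geography} in which at most one vertex of each
pair may be visited. Forward play is then ordinary play on a subdivided
digraph, so the forward calculation disappears. It only remains to see that a
backward move loses, and the opponent needs at most two replies to show this.

\vspace{0.1in}
\noindent\textbf{A Reduction of About Half the Gadgetry}:
We spend four vertices per arc instead of eight, because the leaf at the tail
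of an arc can also serve as the trap that gives the arc its direction. A known
normal form for the digraph makes a starting gadget unnecessary.

\vspace{0.1in}
\noindent\textbf{One Principle for Both Halves}:
At degree three, the concession game offers no choices after the first move.
The branch-and-bound of \cite{BFT}, with its four cases, becomes a parity
count.

\vspace{0.1in}
Several ideas here are borrowed. From \cite{BFT} we take the source problem,
the use of leaves to supply moves to zero, the four-cycle as a trap, and the
use of matching tests to follow a single branch at degree three. The fact that
deleting the zero positions lowers all other values by one is classical. It
underlies the construction of Grundy functions from successive kernels
\cite{Berge}, and Martin \cite[Section~3]{Martin} studies the same operation
for locally finite games. Our part is the smaller construction and its analysis
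through pairs.

\section{The Value of Conceding}

All games below are finite and impartial, and a player with no move loses. The
\emph{Grundy value} of a position $X$ is
\[
\nimber(X)=\mex\{\nimber(Y): Y \text{ is an option of } X\},
\]
where $\mex A$ is the least nonnegative integer outside $A$. The values $1$ and
$2$ are also written $*$ and $*2$. A position is \emph{Zero} if its value is
$0$ and \emph{Fuzzy} otherwise. Thus a position is Fuzzy exactly when it has a
Zero option, that is, when the player to move wins.

\begin{definition}[Concession Game]
A \emph{concession} is a move to a Fuzzy position. For a Fuzzy position $X$,
the \emph{concession game} $X^-$ is played from $X$ with only concessions
allowed.
\end{definition}

\begin{lemma}[One Less]\label{lem:shift}
If $X$ is Fuzzy, then $\nimber(X^-)=\nimber(X)-1$.
\end{lemma}

\begin{proof}
Let $A$ be the set of values of the options of $X$, so that $0\in A$. By
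induction on the height of the game tree, the options of $X^-$ have the values
$\{a-1: a\in A,\ a\geq 1\}$. The mex of this set is $\mex A-1$.
\end{proof}

We write $(G,s)$ for the position on the graph or digraph $G$ with the token at
$s$.

\section{The Dichotomy, by Concessions}

The two halves of Theorem~\ref{thm:main} are Theorems~\ref{thm:hard}
and~\ref{thm:easy} below.

\subsection{Degree Four: Conceding Restores Direction}

\begin{theorem}[One Star or Two]\label{thm:hard}
On planar bipartite graphs of maximum degree four, it is \PSPACE-hard to
distinguish \UG\ positions of value $*$ from those of value $*2$.
\end{theorem}

We use the theorem of Lichtenstein and Sipser \cite{LS} in the following form,
recorded by Koepke \cite[Lemma~1 and Corollary~2]{Koepke}.
\begin{quote}
It is \PSPACE-hard to find the winner of a \GG\ position $(D,s)$ in which $D$
is planar and bipartite, each vertex has total degree at most three and
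out-degree at most two, and $s$ has in-degree zero and out-degree
one.\footnote{The conditions on out-degrees and on $s$ are easy to arrange,
given the others. Delete the arcs into $s$ and the vertices unreachable from
$s$. Now only $s$ can have three out-arcs. If it does, transfer two of them to
the end $q$ of a new path $s\to p\to q$. Finally, add a new path
$s_0\to s_1\to s$ and start at $s_0$. Each step preserves the winner,
planarity, bipartiteness, and the bound on total degree.}
\end{quote}
From $(D,s)$ we build an undirected graph $H$ in three steps
(Figure~\ref{fig:arc}).
\begin{enumerate}
\item Replace each arc $e=(x,y)$ by a path $x\to a_e\to b_e\to y$. Call the new
vertices \emph{inner}, and call the resulting digraph $T$.
\item Forget the directions, and give each vertex $v$ of $T$ a new neighbor
$v'$. Call $v$ and $v'$ each other's \emph{partner}.
\item For each arc $e=(x,y)$ of $D$, add the edge $x'b_e$.
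\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={draw,circle,minimum size=8mm,inner sep=0pt}]
\node[v] (x) at (0,0) {$x$};
\node[v] (a) at (2,0) {$a_e$};
\node[v] (b) at (4,0) {$b_e$};
\node[v] (y) at (6,0) {$y$};
\node[v] (xp) at (0,1.4) {$x'$};
\node[v] (ap) at (2,-1.4) {$a_e'$};
\node[v] (bp) at (4,-1.4) {$b_e'$};
\node[v] (yp) at (6,1.4) {$y'$};
\draw (x)--(a) (a)--(b) (b)--(y) (xp)--(b);
\draw[line width=1.8pt] (x)--(xp) (a)--(ap) (b)--(bp) (y)--(yp);
\end{tikzpicture}
\caption{The arc $e=(x,y)$ as it appears in $H$. Thick edges join partners.}
\label{fig:arc}
\end{figure}

The directed games $(T,s)$ and $(D,s)$ have the same winner. Indeed, a player
who moves from $x$ to $a_e$ is next to move at $b_e$. That player then
completes the move to $y$ if $y$ is unvisited, and loses otherwise.

Two lemmas connect $T$ with $H$. The first says which moves are concessions.

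\begin{lemma}[One per Pair]\label{lem:pairs}
At any point in a play of \UG\ from $(H,s)$, a move to $w$ is a concession if
and only if the partner of $w$ is unvisited.
\end{lemma}

\begin{proof}
If $w$ is inner, its partner is a leaf that can only be reached through $w$.
The partner is therefore unvisited, and the opponent wins by moving there. So
every move to an inner vertex is a concession.

Now suppose that the partner of $w$ has been visited. Then $w$ is not inner.
Every edge of $H$ either joins partners or has an inner end, so all moves from
$w$ go to inner vertices. They are all concessions, and the position at $w$ is
Zero.

Finally, suppose that the partner of $w$ is unvisited. By the previous
paragraph, moving from $w$ to its partner gives a Zero position. So the
position at $w$ is Fuzzy.
\end{proof}

In particular, the move from $s$ to $s'$ gives a Zero position, so $(H,s)$ is
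Fuzzy. Its concession game is \textsc{Geography} on $H$ with one extra rule:
\emph{visiting a vertex bans its partner.}

\begin{lemma}[No Turning Back]\label{lem:back}
Suppose that in $(H,s)^-$ the token has so far followed a directed path of $T$.
Then every legal move of \GG\ on $T$ is available, and every other available
move loses.
\end{lemma}

\begin{proof}
Let the token be at $v$. No primed vertex has been visited, so no vertex of $T$
is banned, and the legal moves of $T$ are available. The primed neighbors of
$v$ are $v'$ and, if $v=b_e$ for an arc $e$ leaving $x$, also $x'$. These are
banned, since their partners lie on the path. Any other available move
therefore goes backward along an arc of $T$. An inner vertex has only one
in-neighbor, from which the token has just come. So a backward move goes from a
vertex $v$ of $D$ to $b_e$, for some arc $e=(x,v)$.

Consider any arc $f$ leaving $x$ such that $b_f$ is off the path. Then $a_f$ is
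also off the path, because the path ends at a vertex of $D$. The neighbors of
$a_f$ are $b_f$, $a_f'$, and $x$. Hence, \emph{once $x$ is visited or banned,
moving to $b_f$ loses}: the reply $a_f$ leaves no move.

If $x$ is on the path, this applies directly with $f=e$. If not, the opponent
answers $b_e$ with $x'$, which bans $x$. Every move available from $x'$ goes to
such a vertex $b_f$, and so loses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:back}, the game $(H,s)^-$ is the game $(T,s)$ with some
losing moves added. It therefore has the same winner as $(T,s)$, and so as
$(D,s)$. The position $(H,s)$ is Fuzzy and has just two options, so its value
is $1$ or $2$. Lemma~\ref{lem:shift} now gives
\[
\nimber(H,s)=
\begin{cases}
1 & \text{if the second player wins } (D,s),\\
2 & \text{if the first player wins } (D,s).
\end{cases}
\]
The graph $H$ can be built in polynomial time. We check its three required
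properties.

\smallskip
\noindent\textsc{Degree}: A vertex $x$ of $D$ has degree at most $3+1$ in $H$,
and $x'$ has degree at most $1+2$. The vertices $a_e$ and $b_e$ have degrees
three and four, and their partners are leaves.

\smallskip
\noindent\textsc{Bipartiteness}: A proper two-coloring of $D$ extends to $T$,
with $b_e$ colored like the tail $x$ of $e$. Give partners opposite colors.
Then $x'$ and $b_e$ also have opposite colors.

\smallskip
\noindent\textsc{Planarity}: Draw $T$ in the plane. If a vertex $x$ of $D$ has
two out-arcs, they are consecutive around $x$, since its degree is at most
three. Put $x'$ next to $x$ in the empty angle between them. If there is one
out-arc, put $x'$ beside it. Draw each edge $x'b_e$ alongside the path
$x\,a_e\,b_e$. These paths are disjoint for different $x$, so nothing crosses.
The remaining partners are leaves and can be added last.
\end{proof}

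The problem is in fact \PSPACE-complete. A play on $n$ vertices has fewer than
$n$ moves, so the mex recursion can be evaluated in polynomial space.

\subsection{Degree Three: Conceding Leaves No Choice}

\begin{theorem}[Counting Concessions]\label{thm:easy}
If $G$ has $n$ vertices and maximum degree at most three, then the Grundy value
of the \UG\ position $(G,s)$ can be found in polynomial time, using $O(n)$
maximum-matching computations.
\end{theorem}

We need the test of Fraenkel, Scheinerman, and Ullman, and we include its short
proof. Let $\nu(G)$ be the size of a maximum matching of $G$, which is
computable in polynomial time \cite{Edmonds}.

\begin{lemma}[Matching Test \cite{FSU}]\label{lem:matching}
For any undirected graph $G$, the position $(G,s)$ is Fuzzy if and only if
$\nu(G)>\nu(G-s)$.
\end{lemma}

\begin{proof}
A matching either misses $s$ or contains an edge $st$. Hence
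$\nu(G)>\nu(G-s)$ exactly when some neighbor $t$ of $s$ has
$1+\nu(G-s-t)>\nu(G-s)$, that is, $\nu(G-s-t)=\nu(G-s)$. By induction on the
number of vertices, this says that some option $(G-s,t)$ is Zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
It suffices to evaluate each of the at most three options $X$ of $(G,s)$. The
matching test tells us whether $X$ is Zero, so assume that it is Fuzzy. From
$X$ onward, every position has at most two options, since the vertex just left
is unavailable. At a Fuzzy position one option is Zero, which leaves at most
one concession. So $X^-$ is a single forced line, of some length $\ell<n$, and
we can trace it with at most two matching tests per position. A forced line of
length $\ell$ has value $\ell\bmod 2$. By Lemma~\ref{lem:shift},
\[
\nimber(X)=1+(\ell\bmod 2).\qedhere
\]
\end{proof}

\section{From Values to Sums}

The principal consequence drawn in \cite{BFT} follows from our reduction just
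as it does from theirs. In the \emph{disjunctive sum} of two games, each turn
consists of a move in exactly one of them.

\begin{corollary}[Easy Games, Hard Sum \cite{BFT}]
Finding the winner of the sum of two \UG\ positions is \PSPACE-hard, even if
one graph is a single edge and the other is planar and bipartite with maximum
degree four.
\end{corollary}

\begin{proof}
By the Sprague--Grundy theorem \cite{Sprague,Grundy}, the second player wins a
sum of two games exactly when their values are equal. A single edge has value
$*$. So the second player wins its sum with $(H,s)$ exactly when the second
player wins $(D,s)$.
\end{proof}

\end{document}
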